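\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{dash}{8pt}{8pt}{\itshape}{}{\scshape}{. ---}{.5em}{}
\newtheoremstyle{dashrm}{8pt}{8pt}{}{}{\scshape}{. ---}{.5em}{}
\theoremstyle{dash}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{dashrm}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\p}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\oo}{{\mathcal O}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\M}{{\bf M}}
\newcommand{\bI}{{\bf I}}
\newcommand{\bS}{{\bf S}}
\newcommand{\Ob}{{\rm Ob}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\fl}{\longrightarrow}
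\newcommand{\eps}{\varepsilon}

\begin{document}

\centerline{\Large\bf Stable irreducibility and the boundary of $\bI_n$}
\vskip 0.6cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

Let $\M_n$ be the moduli space of semistable sheaves of rank $2$ on complex $\p^3$ with Chern classes $(0,n,0)$. The instantons of degree $n$ are the stable bundles $E\in\M_n$ with $H^1E(-2)=0$. The 't~Hooft instantons, which come from $n+1$ disjoint lines, lie on an irreducible component $\bI_n$ of the space of instantons, of dimension $8n-3$. We study its closure $\overline{\bI}_n$ in $\M_n$ and its boundary $\partial\bI_n=\overline{\bI}_n\setminus\bI_n$. (According to \cite{Ti} there is no other component, and according to \cite{JV} the space of instantons is smooth. Neither statement is used here.)

The boundary is known for $n=1$ \cite{Ba} and $n=2$ \cite{NT}. For $n=3$, components were found by L.~Gruson and M.~Skiti \cite{GS} and by N.~Perrin \cite{P1}. The latter paper records a conjectural list, due to Gruson and Trautmann, in which each component is labelled by the double dual and the singular locus of its general sheaf. For arbitrary $n$, limits singular along lines appear in \cite{MT}. M.~Jardim, D.~Markushevich and A.~Tikhomirov \cite{JMT1} constructed $n$ components whose general sheaves are singular along rational curves; see \cite{JMT2} for sheaves singular along complete intersections. Perrin \cite{P2} showed that a reduced limit of bundles which is singular along a curve defines a theta-characteristic on it. The question of which one-dimensional sheaves do occur is left open in \cite{JMT1}.

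We show that, for large $n$, every stable bundle with $c_1=0$ occurs as a double dual and every smooth connected curve occurs as a singular locus. The first statement comes from an irreducibility theorem for all such bundles. Let $E$ be a stable bundle of rank $2$ with $c_1(E)=0$, and let $\alpha(E)=h^1E(-2)\bmod 2$ be its Atiyah--Rees invariant. Together with $c_2(E)$ it determines the topological type of $E$ \cite{AR}. For $n\geq c_2(E)$, let $E_n\in\M_n$ be the kernel of a general surjection
$$E\fl\bigoplus_{i=1}^{n-c_2(E)}\oo_{L_i}(1),$$
where the $L_i$ are general lines.

\begin{thm*}
(i) Let $E$ and $E'$ be stable bundles of rank $2$ with $c_1=0$. For $n$ large enough, $E_n$ and $E'_n$ are smooth points of $\M_n$ and are limits of vector bundles. They lie on the same irreducible component if and only if $\alpha(E)=\alpha(E')$. When $\alpha(E)=0$, the component through $E_n$ is $\overline{\bI}_n$.

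(ii) Every stable bundle of rank $2$ with $c_1=0$ is, for $n$ large enough, the double dual of a sheaf of $\partial\bI_n$.

(iii) Let $C\subset\p^3$ be any smooth connected curve, of degree $d$ and genus $g$, and let $\theta$ be a theta-characteristic on $C$ with $H^0\theta=0$. If $n>d+h^1N_C$ and $n\geq2g+3$, then $\partial\bI_n$ contains the kernel of a surjection $E\to\theta(2)$ with $E\in\bI_{n-d}$.
\end{thm*}

The moduli spaces of stable rank $2$ bundles on $\p^3$ have an unbounded number of components \cite{E}, so the irreducibility theorem of \cite{GL} for surfaces has no direct analogue. Part (i) says that after lines are added, only topology keeps these components apart. Part (iii) allows obstructed curves, and has the following consequences.

\begin{cor*}
(i) Every irreducible component of the Hilbert scheme of smooth connected space curves is dominated, for $n$ large enough, by an irreducible component of $\partial\bI_n$ of dimension $8n-4$.

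(ii) The boundary $\partial\bI_n$ has at least $2^{\sqrt[3]{n/10}-2}$ irreducible components.

(iii) For $n\geq12$, some irreducible component of $\partial\bI_n$ is not unirational.
\end{cor*}

To prove these results we replace the kernel of $E\to\theta(2)$ by the self-dual complex $E\oplus\theta(2)[-1]$, whose deformations we control through their quadratic equations (section 1). Lines in general position absorb the obstructions of $E$, and lines meeting $C$ absorb those of the curve.

In the second section we prove (i) and (ii). A pencil of monads exchanges $E$ for a curve, lines make this curve nonspecial, and a nonspecial curve with an even theta-characteristic can be broken into disjoint lines. The third section proves (iii), and the last one the corollary.

Killing obstructions by adding small instantons is an idea of Taubes \cite{Ta}, whose stabilization theorem on four-manifolds is the model for (i). Attaching lines to a curve is the method of \cite{HH} and \cite{GHS}. Complexes were used to extend instanton moduli spaces in \cite{HL}, and the passage from a quadratic cone to a moduli space is in the spirit of \cite{KLS}.

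\section{Symplectic complexes and their deformations}

In this section we reduce our deformation problems to the study of systems of quadrics. Tensor products, duals and restrictions of complexes are derived.

\subsection*{Symplectic complexes}

A \emph{symplectic complex} is a perfect complex $\E$ on $\p^3$ with an antisymmetric isomorphism $\E\to\E^\vee$, subject to two open conditions. Locally it is a complex of free modules in degrees $-1,0,1$, and outside a set of dimension at most $1$ it is a vector bundle, possibly zero.

\begin{ex}
A rank $2$ bundle with trivialized determinant is a symplectic complex. Let $\theta$ be a theta-characteristic on a smooth curve $C$, not necessarily connected. Since ${\mathcal Ext}^2(\theta(2),\oo)=\theta(2)$, the complex
$$\Theta(C,\theta)=\theta(2)[-1]$$
is self-dual. It is symplectic, being locally the Koszul complex $\oo\to\oo^2\to\oo$. For a line $L$ we obtain $\Lambda_L=\oo_L(1)[-1]$. To \emph{add a line} to $\E$ means to form $\E\oplus\Lambda_L$.
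\end{ex}

For a symplectic complex, $\cH^{-1}\E$ is zero, $\cH^0\E$ is torsion free and $\cH^1\E$ is torsion. Hence $\Ext^i(\E,\E)=0$ for $i<0$. Complexes with this vanishing form an algebraic stack locally of finite type \cite{L}, and so symplectic complexes form such a stack $\cS$ (see also \cite[\S6.2]{Bu}).

The deformations of $\E$ in $\cS$ are governed by the differential graded Lie algebra $R\Gamma(S^2\E)$, the anti-self-adjoint part of $R\Hom(\E,\E)$. Put
$$T=H^1S^2\E,\qquad\Ob=H^2S^2\E.$$
We call $\E$ \emph{unobstructed} if $\Ob=0$. It is then a smooth point of $\cS$, so every irreducible family containing it lies on the unique component through it. We use three standard properties of the Kuranishi construction (see \cite{M}).
\begin{itemize}
\item The base $X$ of the formal miniversal deformation is the zero scheme of a formal map $\kappa=q+(\text{terms of order}\geq3)$ from $T$ to $\Ob$, where $q(\xi)=\xi\cdot\xi$ is the Yoneda square.
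\item The obstruction space at a point of $X$ is a subquotient of the cokernel of $d\kappa$ at that point.
\item If $\E=\E_1\oplus\E_2$, one can take $\kappa$ equivariant for the involution $(1,-1)$, in such a way that the fixed part of $X$ is the product of the miniversal deformations of $\E_1$ and $\E_2$.
\end{itemize}
An \emph{arc} is a family over $\C[[t]]$. Its \emph{general point} is its generic fibre or, for constructible properties, a general complex point in the closure of that fibre.

\begin{fact}\label{parity}
Among symplectic complexes with $H^0\E(-2)=0$, the parity $\alpha(\E)$ of $h^1\E(-2)$ is locally constant.
\end{fact}

\begin{proof}
The usual argument for bundles applies. Over a local ring, $R\Gamma(\E(-2))$ is a minimal complex $K^1\to K^2$. Serre duality identifies $K^2$ with the dual of $K^1$ and makes the differential antisymmetric. Its rank is therefore even.
\end{proof}

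\noindent In particular $\alpha(E\oplus\Theta(C,\theta))=\alpha(E)+h^0\theta$, and adding lines does not change $\alpha$.

\subsection*{The quadratic cone}

Let $Q=q^{-1}(0)\subset T$. It contains the tangent vector of every arc through $\E$. For $\xi\in Q$, let $\Phi_\xi\subset\Ob^\vee$ be the annihilator of the image of $dq_\xi$. We call $\xi$ \emph{regular} if $\Phi_\xi=0$. We call $\xi$ \emph{good} if, for every nonzero $\varphi\in\Phi_\xi$, the quadratic form $\varphi\circ q$ has rank at least $2\dim\Phi_\xi+1$ on $\ker dq_\xi$. Regular vectors are good.

\begin{lem}\label{cone}
(i) If $0$ is good, then $\E$ lies on only one irreducible component of $\cS$.

(ii) A regular vector is tangent to an arc. Every arc tangent to it has an unobstructed general point.

(iii) Let $Z\subset Q$ be a connected set of good vectors. There is an irreducible component of $\cS$ containing all the arcs whose tangent vectors belong to $Z$.
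\end{lem}

\begin{proof}
Consider $h$ quadrics all of whose nonzero linear combinations have rank at least $2h+1$. Their Jacobian matrix drops rank only on the union of the kernels of these combinations, which has codimension at least $(2h+1)-(h-1)=h+2$. So they define a normal complete intersection, which is integral because it is a cone. Therefore $h$ power series with these initial forms are a regular sequence and define an integral germ. Applied to $\kappa$, this proves (i).

Let $\widetilde X\subset{\rm Spec}\,\C[T][[\eps]]$ be defined by $\eps^{-2}\kappa(\eps\xi)=0$. It maps to $X$ by $(\eps,\xi)\mapsto\eps\xi$, and its fibre at $\eps=0$ is $Q$. An arc $\gamma$ with tangent vector $\xi$ lifts to the arc $(t,\gamma(t)/t)$ through $(0,\xi)$. If $\xi$ is regular, Hensel's lemma provides such an arc. Along any of them $d\kappa=t(dq_\xi+O(t))$ is generically surjective. This proves (ii).

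Let $\xi$ be good. Near $\xi$, the equations of $Q$ taken from a complement of $\Phi_\xi$ define a smooth variety with tangent space $\ker dq_\xi$. On this variety the remaining equations have initial forms $\varphi\circ q$. So the germ of $Q$ at $\xi$ is integral, of codimension $\dim\Ob$. It follows that $\eps$ is a nonzerodivisor in the local ring of $\widetilde X$ at $(0,\xi)$, and that this ring is a domain. A single component of $\widetilde X$ thus passes through each point of $Z$. It is the same for all of them, since $Z$ is connected. Its image in $\cS$ is irreducible and contains all the arcs in question.
\end{proof}

\subsection*{Equations of the cone}

We apply this to complexes
$$\E=E\oplus\Theta\oplus\Lambda_{L_1}\oplus\dots\oplus\Lambda_{L_m},\qquad\Theta=\Theta(C,\theta).\eqno{(*)}$$
Here $E$ is a rank $2$ bundle or zero, and $C$ may be empty. The lines $L_i$ are pairwise disjoint, they are not tangent to $C$, and $E$ is trivial on each of them. We call the points of the sets $C\cap L_i$ \emph{nodes}. In a formula involving a node $p$, the index $i$ is that of the line through $p$. We identify $E$ with its dual.

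\begin{lem}\label{equations}
A vector of $T$ has components
\begin{gather*}
a\in H^1S^2E,\qquad w\in H^0(E\otimes\theta(2)),\qquad b\in H^0N_C,\\
w_i\in H^0E_{L_i}(1),\qquad x_i\in H^0N_{L_i},\qquad y_p\in\C\ \ (p\text{ a node}).
\end{gather*}
One has $\Ob=H^2S^2E\oplus H^1(E\otimes\theta(2))\oplus H^1N_C\oplus\bigoplus_p\C$, and the corresponding components of $q$ have the form
\begin{align*}
q_1&=a\cdot a+(w\cdot w)_1+\textstyle\sum_i w_i\cdot w_i,&
q_2&=a\cdot w+b\cdot w+\textstyle\sum_p y_p\cdot w_i,\\
q_3&=b\cdot b+(w\cdot w)_3+\textstyle\sum_p y_p\cdot y_p,&
q_p&=(w\cdot w_i)_p+y_p\cdot x_i+y_p\cdot b.
\end{align*}
Take $\varphi\in H^1(S^2E(-4))$, $\psi\in H^0(E\otimes\theta(-2))$ and $\nu\in H^0(N_C^\vee\otimes\omega_C)$ in the duals of the first three summands. Up to nonzero constants depending on trivializations,
\begin{align}
\langle\varphi,w_i\cdot w_i\rangle&=\langle\varphi|_{L_i},w_i^2\rangle,\label{f1}\\
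\langle\psi,y_p\cdot w_i\rangle&=y_p\,\psi(p)\wedge w_i(p),\label{f2}\\
\langle\nu,y_p\cdot y_p\rangle&=y_p^2\,\nu(p)(T_pL_i),\label{f3}\\
(w\cdot w_i)_p=w(p)\wedge w_i(p),&\qquad y_p\cdot x_i=y_p\,x_i(p)^\perp,\label{f4}
\end{align}
where $x_i(p)^\perp$ is the class of $x_i(p)$ in $T_p\p^3/(T_pC+T_pL_i)$.
\end{lem}

\begin{proof}
The complex $S^2\E$ is the sum of the symmetric squares of the summands of $(*)$ and of their tensor products in pairs. The Yoneda product contracts a common factor by means of its form.

Choose local coordinates $z,u,v$ with $C=\{z=u=0\}$ and, at a node on a line $L$, with $L=\{z=v=0\}$. Then $\Theta$ is the Koszul complex $\oo\to\oo e_1\oplus\oo e_2\to\oo$ with $de_1=z$ and $de_2=u$. The only cohomology sheaf of $S^2\Theta$ is $\cH^1=\oo^2/(z,u)=N_C$, in which $e_1$ corresponds to $\pm\partial/\partial u$. At a node, $\Theta_L$ has two cohomology sheaves $\cH^0$ and $\cH^1$, both of length one, and $\cH^0$ is generated by $e_1$. Since $H^1N_L=H^1E_L(1)=0$, this gives $T$, $\Ob$ and the form of $q$.

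The form on $\Lambda_L$ is the multiplication $\oo_L(1)\otimes\oo_L(1)\to\oo_L(2)=\det N_L$, followed by the Gysin map $\det N_L[-2]\to\oo$. Put $\A=E\oplus\Theta$. The product in $H^2S^2\A$ of two classes $s,s'\in H^1(\A\otimes\Lambda_L)=H^0\A_L(1)$ is thus the Gysin image of $ss'\in H^0(S^2\A)_L(2)$. In particular, classes supported at different nodes have product zero. The Gysin map is dual to restriction, which gives \eqref{f1}.

If $G$ is a bundle on $C$, then $H^0(G[-1]_L(2))=\Ext^1(\oo_L,G)$ is the sum of the fibres of $G$ at the nodes on $L$. The Gysin map is given by the coboundaries $G(p)/G\to H^1G$, which are dual to evaluation at $p$. For $G=E\otimes\theta(2)$ this gives \eqref{f2}. For $G=N_C$, the relation $d(e_1^2)=2ze_1$ shows that $e_1^2$ corresponds to $2e_1\in N_{C,p}$, which is the direction of $L$. This gives \eqref{f3}.

Finally, $H^2(\Theta\otimes\Lambda_L)$ is the cokernel of the last differential of $\Theta_L(1)$. The deformation $w$ adds the map $E\to\theta(2)$ to the last differential of $\A$. The deformation $x_i$ replaces $de_1=z$ by its value on the displaced line. This gives \eqref{f4}.
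\end{proof}

\subsection*{Return to sheaves and curves}

\begin{lem}\label{limit}
Let $\E$ be a symplectic complex over a discrete valuation ring with uniformizer $t$, with special fibre $E\oplus\Theta(C,\theta)$. Suppose that $t$ kills $\cH^1\E$. Then the generic fibre is a vector bundle, and it specializes flatly to the kernel of a surjection $E\to\theta(2)$. The hypothesis holds for an arc whose tangent vector has a surjective component $w:E\to\theta(2)$, and the limit is then $\ker w$.
\end{lem}

\begin{proof}
There is an exact sequence
$$0\to\cH^0\E\stackrel{t}{\to}\cH^0\E\to E\to\cH^1\E\stackrel{t}{\to}\cH^1\E\to\theta(2)\to0.$$
If $t$ kills $\cH^1\E$, then $\cH^1\E=\theta(2)$ and $\cH^0\E$ is the required flat family. On the generic fibre the last differential is surjective, so by duality the first is the inclusion of a subbundle. For an arc, the composite $E\to\cH^1\E\to\theta(2)$ is $\pm w$. If it is surjective, so is $E\to\cH^1\E$ by Nakayama's lemma, and then $t$ kills $\cH^1\E$.
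\end{proof}

\begin{lem}\label{nodes}
Take $E=0$ in $(*)$, and an arc whose tangent vector has $y_p\neq0$ at every node. Its general point is $\Theta(C',\theta')$, where $C'$ is a smooth curve specializing flatly to $C\cup L_1\cup\dots\cup L_m$.
\end{lem}

\begin{proof}
The arc is $F(2)[-1]$ for a flat family of sheaves $F$. Away from the nodes, $F$ remains invertible on a smooth curve. At a node put $\zeta=v+u$. The completed stalk of $F$ is free of rank $2$ over $\C[[\zeta,t]]$, and $v-u$ acts by a matrix
$$\begin{pmatrix}\zeta+O(t)&t(c+O(\zeta,t))\\ t(c'+O(\zeta,t))&-\zeta+O(t)\end{pmatrix}.$$
Here $c$ and $c'$ are the local extension classes between the two branches defined by $y_p$ and by its adjoint, so $cc'\neq0$. The quadratic part of the discriminant has the form $(2\zeta+c''t)^2+4cc't^2$. Hence the characteristic polynomial defines a surface with an ordinary double point, with special fibre $uv=0$ and smooth generic fibre. On this normal surface $F$ is reflexive of rank one. It is therefore invertible off the double point, and $z$ acts on it through a function on the surface. So the surface is the support of $F$. Self-duality shows that the generic fibre of $F$ is a theta-characteristic.
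\end{proof}

\section{The components $\K_n(E)$}

In this section all bundles have rank $2$ and are trivial on a general line. This includes $\oo^2$ and, by the Grauert--M\"ulich theorem, every stable bundle with $c_1=0$.

We shall use the following observation several times. Suppose that an irreducible family of vectors spans a space of dimension $h$, and let $c_1,\dots,c_m$ be general members, with $m\geq h$. Then any $h$ of them form a basis. If $m>h$, every vector of the space, including $0$, is a combination of the $c_i$ with all coefficients nonzero.

\subsection*{Adding lines}

Call $E\oplus\Theta(C,\theta)$ \emph{admissible} if $H^1N_C=H^1(E\otimes\theta(2))=0$. For example, $C$ may be empty, or a union of disjoint lines on which $E$ is trivial.

\begin{prop}\label{lines}
Let $\E=E\oplus\Theta(C,\theta)$ be admissible, and put $h=h^2S^2E$. Add $m$ general lines $L_i$ to $\E$, and choose general $w_i\in H^0E_{L_i}(1)$.

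(i) If $m\geq3h$, the resulting complex lies on only one irreducible component of $\cS$.

(ii) If $m>h$, the classes $w_i\cdot w_i$ span $H^2S^2E$. For any $w\in H^0(E\otimes\theta(2))$, one can multiply the $w_i$ by nonzero scalars so that $w+\sum w_i$ is a regular vector of $Q$.
\end{prop}

\begin{proof}
There are no nodes, and $\Ob=H^2S^2E$. We first show that the classes $w_i\cdot w_i$ span $\Ob$ as the pair $(L_i,w_i)$ varies. Let $\varphi\in H^1(S^2E(-4))$ be orthogonal to all of them. On a line $L$ where $E$ is trivial, the squares of sections of $E_L(1)$ span $H^0(S^2E)_L(2)$. By \eqref{f1}, the extension
$$0\fl S^2E(-4)\fl G\fl\oo\fl0$$
defined by $\varphi$ splits on $L$. So $G$ has generic splitting type $(0,-4,-4,-4)$. A gap of at least $2$ in the generic splitting type comes from a reflexive subsheaf \cite[II, Theorem 2.1.4]{OSS}. Here this subsheaf is $\oo$. It splits the extension, so $\varphi=0$.

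Part (ii) now follows from the observation. Moreover, a nonzero $\varphi$ vanishes on at most $h-1$ of the $w_i\cdot w_i$. So $\varphi\circ q$ has rank at least $m-h+1$ on $\bigoplus\C w_i$. If $m\geq3h$ the origin is good, and Lemma \ref{cone} gives (i).
\end{proof}

We write $\K_n(\E)$ for the component in (i), where $n=c_2(\E)+m$. Being closed, it contains the sum of $\E$ and any $m$ lines. Consequently, adding to $E$ disjoint lines on which it is trivial does not change $\K_n(E)$.

\begin{fact}\label{same}
If two admissible complexes $\E$ and $\E'$ lie on a common irreducible component of $\cS$, then $\K_n(\E)=\K_n(\E')$ whenever both are defined.
\end{fact}

\begin{proof}
Adding $m$ arbitrary lines to the points of that component gives an irreducible family. It contains a point lying only on $\K_n(\E)$ and a point lying only on $\K_n(\E')$.
\end{proof}

\begin{ex}
Take disjoint lines $L_i=\{f_i=g_i=0\}$, $0\leq i\leq n$. Consider the self-dual complex $\oo(-1)^n\to(\oo^2)^{n+1}\to\oo(1)^n$ in which the $i$-th basis vector goes to $(f_i,g_i)$ in the summand of index $i$, plus $t(f_0,g_0)$ in the summand of index $0$. For $t\neq0$ this is a 't~Hooft instanton. For $t=0$ it is the unobstructed complex obtained by adding $n$ lines to $\oo^2$. Hence the stable bundles of $\K_n(\oo^2)$ form a dense subset of $\overline{\bI}_n$.
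\end{ex}

\begin{prop}\label{smooth}
Let $E$ be stable and $n$ large. Then $E_n$ is a smooth point of $\M_n$, and is a limit of unobstructed bundles of $\K_n(E)$.
\end{prop}

\begin{proof}
Rescaling the $w_i$ does not change the kernel $E_n$ of $(w_i):E\to R=\bigoplus\oo_{L_i}(1)$. So the second assertion follows from Proposition \ref{lines} and Lemmas \ref{cone} and \ref{limit}.

For the first, consider the two maps
$$\Ext^2(E,E)\longleftarrow\Ext^2(R,E)=\bigoplus H^0E_{L_i}(1)\fl\Ext^2(R,R)=\bigoplus H^0\oo_{L_i}(2).$$
The right one is surjective with kernel $\bigoplus\C w_i$. The left one sends $w_i$ to $w_i\cdot w_i$, so it is surjective already on this kernel. As $\Ext^3(R,E)=0$, we get $\Ext^2(E_n,E)=0$. We also see that the kernel of the left map, which is the image of $\Ext^1(E_n,E)$, surjects onto $\Ext^2(R,R)=\Ext^1(E_n,R)$. Hence $\Ext^2(E_n,E_n)=0$.
\end{proof}

\subsection*{Nonspecial curves}

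For $d\geq g+3$ and $e\in{\mathbb Z}/2$, let $\bS^e_{d,g}$ be the family of pairs $(C,\theta)$ where $C\subset\p^3$ is smooth and connected of degree $d$ and genus $g$, with $H^1\oo_C(1)=0$, and $h^0\theta$ has parity $e$. The moduli space of spin curves of given genus and parity is irreducible \cite{C}. Nonspecial line bundles of degree $d$ with four sections form a smooth family over it with irreducible fibres. So $\bS^e_{d,g}$ is irreducible when it is not empty.

\begin{prop}\label{stick}
Let $E$ be unobstructed, $d\geq g+3$ and $n=c_2(E)+d$. The complexes $E\oplus\Theta(C,\theta)$ with $(C,\theta)\in\bS^0_{d,g}$ lie on $\K_n(E)$, and the general one is unobstructed.
\end{prop}

\begin{proof}
In $(*)$, take for the curve two general lines. Take for the $L_i$ a set of $g+1$ general lines meeting both and $d-g-3$ general lines meeting the first. The union $\Gamma$ of all these lines is connected, of degree $d$ and arithmetic genus $g$. Each $L_i$ has at most two nodes, so $H^1\oo_\Gamma(1)=0$. The only equations of $Q$ are the $q_p$.

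Choose three vectors of $T$: a vector $y=(y_p)$ with all $y_p\neq0$, a nowhere vanishing section $w$, and a vector $x=(x_i)$ with all $x_i(p)^\perp\neq0$. The planes $\langle y,w\rangle$ and $\langle w,x\rangle$ lie in $Q$. The values of a section of $N_{L_i}$ or of $E_{L_i}(1)$ at two points can be prescribed freely. So by \eqref{f4} every nonzero vector of these planes is regular: one varies the $x_i$, the $w_i$ or the $y_p$ according as the coefficient of $y$, $w$ or $x$ is nonzero. By Lemma \ref{cone}, the arcs tangent to $x$ and to $y$ lie on one component.

Moving the $L_i$ gives an arc tangent to $x$. Its general point is the sum of $E$ and $d$ disjoint lines, so the component is $\K_n(E)$.

The vector $y$ is also regular for the complex with $E$ omitted. Take an arc tangent to it and add $E$. By Lemma \ref{nodes} and semicontinuity, the general point is $E\oplus\Theta(C,\theta)$ with $(C,\theta)\in\bS^0_{d,g}$. It is unobstructed by Lemma \ref{cone}. So the whole irreducible family lies on $\K_n(E)$.
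\end{proof}

\subsection*{Making a curve nonspecial}

\begin{prop}\label{comb}
Let $E$ be unobstructed. Let $C$ be smooth and connected, of degree $d$ and genus $g$, with $E$ trivial on a general line meeting $C$. Let $(\E_t)$ be a family over $\A^1$ with $\E_0=E\oplus\Theta(C,\theta)$, whose tangent vector at $0$ is a surjection $w:E\to\theta(2)$. Put $e=h^0\theta\bmod2$.

For $m$ large, the general complex $E\oplus\Theta(C',\theta')$ with $(C',\theta')\in\bS^e_{d+m,g}$ is unobstructed. The component of $\cS$ through it contains the sum of any $\E_t$ and any $m$ lines.
\end{prop}

\begin{proof}
Form $(*)$ with $m$ general lines $L_i$ meeting $C$, at points $p_i$. Write $y_i$ for $y_{p_i}$, and $y_i\cdot y_i=y_i^2c_i$ with $c_i\in H^1N_C$. By \eqref{f3} these classes span $H^1N_C$ as the line varies, so the observation applies to them. Choose $y=(y_i)$ with all $y_i\neq0$ and $\sum y_i^2c_i=0$. We have $q(w)=0$ because $w$ is tangent to an arc. By Lemma \ref{equations}, the plane $\langle w,y\rangle$ lies in $Q$. We claim that its nonzero vectors are good.

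Let $\psi\in H^0(E\otimes\theta(-2))$ be nonzero. Then $\psi\wedge w\in H^0\omega_C$ is nonzero. Otherwise, as $w$ vanishes nowhere, $\psi$ would be the product of $w$ by a section of $\oo_C(-4)$. So $\psi\wedge w$ vanishes at no more than $2g-2$ of the $p_i$.

Consider first a vector of the plane in which $y$ has a nonzero coefficient. Varying the $x_i$ gives the summand $\bigoplus_p\C$ of $\Ob$. Modulo this summand, varying the $y_i$ gives $H^1N_C$. Varying the $w_i$ gives $H^1(E\otimes\theta(2))$ by \eqref{f2}, since no nonzero $\psi$ vanishes at all the $p_i$. The vector is regular.

Now consider $w$. Varying the $w_i$ gives the summand $\bigoplus_p\C$. So $\Phi_w$ consists of pairs $(\psi,\nu)$, and its dimension is bounded independently of $m$. The kernel of $dq_w$ contains the spaces
$$V_i=\{(y_i,w_i)\ :\ w_i(p_i)\in\C\,w(p_i)\}.$$
They are mutually orthogonal for the form $(\psi,\nu)\circ q$. Its restriction to $V_i$ is
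$$y_i\,\psi(p_i)\wedge w_i(p_i)+y_i^2\,\nu(p_i)(T_{p_i}L_i).$$
If $\nu\neq0$, this is zero for fewer than $h^1N_C$ indices. If $\psi\neq0$, it is zero for at most $2g-2$ indices. The rank of the form is thus at least $m-h^1N_C-2g$, and $w$ is good for large $m$. This proves the claim. By Lemma \ref{cone}, one component $\K$ contains all the arcs tangent to $w$ or to $y$.

As in Proposition \ref{stick}, some arc tangent to $y$ has an unobstructed general point $E\oplus\Theta(C',\theta')$. The curve $C'$ is smooth and connected, of genus $g$ and degree $d+m\geq2g+3$, so it is nonspecial. The parity of $\theta'$ is $e$ by Fact \ref{parity}.

For any arcs of lines $L_i(t)=L_i+O(t^2)$, the arc $\E_t\oplus\bigoplus\Lambda_{L_i(t)}$ is tangent to $w$. These $m$-tuples of lines are Zariski dense among all $m$-tuples of lines over $\C((t))$. So $\K$ contains the sum of any $\E_t$ and any $m$ lines.
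\end{proof}

\subsection*{Stable irreducibility}

\begin{thm}\label{main}
If $\alpha(E)=\alpha(E')$, then $\K_n(E)=\K_n(E')$ for $n$ large enough.
\end{thm}

\begin{proof}
By Proposition \ref{lines} and Lemmas \ref{cone} and \ref{limit}, the sum of $E$ and sufficiently many general lines deforms to an unobstructed bundle. This bundle is still trivial on a general line. By Facts \ref{parity} and \ref{same} it has the same $\alpha$ as $E$, and the same $\K_n$ for large $n$. We may therefore assume that $E$ and $E'$ are unobstructed and have the same $c_2$.

Fix a large odd integer $k$. A general section $s$ of $E(k)$ vanishes on a smooth curve $Y$, which is connected because $H^1E(-k)=0$. Its degree is $c_2(E)+k^2$ and $\omega_Y=\oo_Y(2k-4)$. So its genus $g$ depends only on $c_2(E)$ and $k$. Two general forms $f_1,f_2$ of degree $k$ define a smooth connected curve $Z$ disjoint from $Y$, and $E$ is trivial on a general line meeting $Z$. The Koszul resolutions give
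$$h^0\oo_Z(k-2)=\binom{k+1}{3},\qquad h^0\oo_Y(k-2)=\binom{k+1}{3}+h^1E(-2).$$
The binomial coefficient is even since $k$ is odd.

For $(t_0:t_1)\in\p^1$, consider the symplectic complex
$$\oo(-k)\xrightarrow{\ (t_0s,\ t_1f_1,\ t_1f_2)\ }E\oplus\oo^2\fl\oo(k),$$
in which the second map is the adjoint of the first. For $t_0t_1\neq0$ it is a vector bundle. At $t_0=0$ it is $E\oplus\Theta(Z,\oo_Z(k-2))$, and the tangent vector is the surjection $E\to\oo_Z(k)$ defined by $s$. At $t_1=0$ it is $\oo^2\oplus\Theta(Y,\oo_Y(k-2))$, and the tangent vector is the surjection $\oo^2\to\oo_Y(k)$ defined by $f_1,f_2$.

Let $F$ be a general bundle of this pencil. It is trivial on a general line, since this holds at $t_0=0$. We apply Proposition \ref{comb} at both ends, with $n$ large. At $t_0=0$, together with Proposition \ref{stick}, it gives $\K_n(F)=\K_n(E)$. At $t_1=0$, it shows that $\K_n(F)$ is the unique component containing the complexes
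$$\oo^2\oplus\Theta(C',\theta'),\qquad(C',\theta')\in\bS^{\alpha(E)}_{n,g}.$$
This description of $\K_n(E)$ involves only $c_2(E)$, $\alpha(E)$ and $k$. Using the same $k$ for $E'$ proves the theorem.
\end{proof}

Part (i) of the theorem of the introduction follows. By Proposition \ref{smooth}, the only component of $\M_n$ through $E_n$ is the closure of the set of stable bundles of $\K_n(E)$. These bundles have invariant $\alpha(E)$ by Fact \ref{parity}, so different values of $\alpha$ give different components. Equal values give the same component by Theorem \ref{main}. Taking $E'=\oo^2$ shows that it is $\overline{\bI}_n$ when $\alpha(E)=0$.

\begin{cor}
Every stable bundle $E$ with $c_1(E)=0$ is the double dual of a sheaf of $\partial\bI_n$, for $n$ large enough.
\end{cor}

\begin{proof}
If $\alpha(E)=0$, take $E_n$. Suppose that $\alpha(E)=1$. Let $C$ be a smooth elliptic quartic, with the odd theta-characteristic $\oo_C$. A one-parameter subgroup of $PGL_4$ degenerates the inclusion of $C$ to a projection onto a line on which $E$ is trivial. After replacing $C$ by a general translate, $E_C$ is thus a small deformation of $\oo_C^2$. So $H^1E_C(2)=0$, and there is a surjection $w:E\to\oo_C(2)$.

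The complex $\E=E\oplus\Theta(C,\oo_C)$ is admissible and $\alpha(\E)=0$. By Proposition \ref{lines} and Lemmas \ref{cone} and \ref{limit}, for all large $n$ the kernel of some surjection $E\to\oo_C(2)\oplus\bigoplus\oo_{L_i}(1)$ is a limit of bundles of $\K_n(\E)$. Fix one such bundle $F$, for one value of $n$. Then $\alpha(F)=0$, and Fact \ref{same} and Theorem \ref{main} give $\K_n(\E)=\K_n(F)=\K_n(\oo^2)$ for large $n$.
\end{proof}

\section{The families singular along a curve}

For nonspecial curves we obtain explicit components of the boundary. For an arbitrary curve we construct the bundle and the surjection together.

\subsection*{The unobstructed case}

\begin{prop}\label{explicit}
Let $g+3\leq d<n$. The kernels of the surjections $E\to\theta(2)$, with $E\in\bI_{n-d}$ and $(C,\theta)\in\bS^0_{d,g}$ general, are dense in an irreducible component ${\bf D}_{d,g}$ of $\partial\bI_n$, of dimension $8n-4$.
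\end{prop}

\begin{proof}
The bundle $E$ is a deformation of the sum of $\oo^2$ and $n-d$ lines disjoint from $C$. Hence it is unobstructed, and $\K_n(E)=\K_n(\oo^2)$ by Fact \ref{same}. Moreover $E_C$ is a deformation of $\oo_C^2$. Since $\theta(2)$ is nonspecial and globally generated, $\Hom(E,\theta(2))$ has dimension $4d$ and contains surjections. By Proposition \ref{stick}, $E\oplus\Theta(C,\theta)$ is an unobstructed point of $\K_n(\oo^2)$. So every surjection is tangent to an arc, and its kernel lies in $\partial\bI_n$ by Lemma \ref{limit}. The kernel determines $E$, $C$, $\theta$ and the surjection up to a scalar. These sheaves therefore form an irreducible family of dimension $(8(n-d)-3)+4d+(4d-1)=8n-4$.
\end{proof}

For $g=0$ these are components found in \cite{JMT1}.

\subsection*{The general case}

\begin{thm}\label{curves}
Let $C$ be a smooth connected curve of degree $d$ and genus $g$, and let $\theta$ be a theta-characteristic with $H^0\theta=0$. If $n>d+h^1N_C$ and $n\geq2g+3$, there are a bundle $E\in\bI_{n-d}$ and a surjection $E\to\theta(2)$ whose kernel lies in $\partial\bI_n$.
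\end{thm}

\begin{proof}
Put $h=h^1N_C$ and $m=n-d>h$. Form $(*)$ with the bundle $\oo^2$ and $m$ general lines $L_i$ meeting $C$, at points $p_i$. Define $y_i$ and $c_i$ as in the proof of Proposition \ref{comb}. Since $H^1\theta=0$, the sheaf $\theta(2)$ is nonspecial and globally generated. On the subspace $b=0$, the equations of $Q$ are
$$(w\cdot w)_3+\sum y_i^2c_i=0,\qquad w(p_i)\wedge w_i(p_i)+y_i\,x_i(p_i)^\perp=0\quad(1\leq i\leq m).$$

\emph{Choice of a direction.} Let $Z$ be a connected component of the set of solutions with all $y_i\neq0$. Varying the $x_i$ and the $y_i$ shows that its points are regular. The first equation expresses $y_1^2,\dots,y_h^2$ in terms of $(w,y_{h+1},\dots,y_m)$. Let $U$ be the open set of values of these last variables for which $y_1^2,\dots,y_m^2$ are all nonzero. It is irreducible, and it contains points with $w=0$ because $m>h$. The other equations are linear in $(w_i,x_i)$. So $Z$ is a vector bundle over a finite \'etale cover of $U$.

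It follows that $Z$ contains a vector $y$ whose only nonzero components are the $y_i$. It also contains a vector $\xi$ for which $w$ and all the $w_i$ are surjective and
\begin{equation}\label{wedge}
w(p_i)\wedge w_i(p_i)\neq0\qquad(1\leq i\leq m).
\end{equation}
As before, some arc tangent to $y$ has an unobstructed general point $\oo^2\oplus\Theta(C',\theta')$. Here $(C',\theta')\in\bS^0_{n,g}$, because $n\geq2g+3$. By Proposition \ref{stick} and Lemma \ref{cone}, the general point of every arc tangent to $\xi$ is an unobstructed point of $\K_n(\oo^2)$.

\emph{A deformation with two parameters.} We now smooth the lines first and the curve afterwards. Take $\kappa$ equivariant for the involution acting by $-1$ on $\Theta$ and by $1$ on the other summands. The subspace $b=0$ is $T_0\oplus T_-$, where $T_0$ has coordinates $(w_i,x_i)$ and is even, while $T_-$ has coordinates $(w,y_i)$ and is odd. The component $\kappa_+$ of $\kappa$ in $H^1N_C$ is even, and the component $\kappa_-$ in $\bigoplus_p\C$ is odd. Both vanish on $T_0$, which parametrizes the deformations of the unobstructed complex $\oo^2\oplus\bigoplus\Lambda_{L_i}$, with $\Theta$ fixed. So the expressions
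$$\eps^{-2}\eta^{-2}\kappa_+(\eps\xi_0+\eps\eta\xi_-),\qquad\eps^{-2}\eta^{-1}\kappa_-(\eps\xi_0+\eps\eta\xi_-)$$
are power series in $\eps$, with coefficients polynomial in $\eta$, $\xi_0\in T_0$ and $\xi_-\in T_-$. At $\eps=0$ they reduce to $q(\xi_0+\xi_-)$. The differential of $q$ at $\xi$ is surjective on $T_0\oplus T_-$. By Hensel's lemma they therefore have a common zero $\xi_0+\xi_-=\xi+O(\eps)$ over $\C[\eta][[\eps]]$.

This is an irreducible family of symplectic complexes, and $\eta=1$ is an arc tangent to $\xi$. So the whole family lies on $\K_n(\oo^2)$. Let $\E$ be its pullback to $A=\C[[\eps,\eta]]$. Along $\eta=0$ it is the sum of $\Theta$ and an arc through $\oo^2\oplus\bigoplus\Lambda_{L_i}$ with all $w_i$ surjective. By Lemma \ref{limit}, the generic fibre of that arc is a bundle $E$ over $\C((\eps))$. It lies on $\K_m(\oo^2)$, and $H^0E=H^1E(-2)=0$ by semicontinuity from its flat limit. Thus $E\in\bI_m$.

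\emph{The limit sheaf.} We claim that $\eps^2\eta$ kills $\cH^1\E$. It suffices to check this at the closed points of $\p^3_A$. Near $p_i$, represent the miniversal family by a complex of free modules which lifts the sum of $\oo^2$ and the Koszul complexes of $C$ and $L_i$. We can take it compatible with the splitting of the family over the fixed part of $X$. Then $\cH^1$ is the cokernel of a matrix with two rows, one for $C$ and one for $L_i$.

Consider the two columns that correspond to $\oo^2$. In the row of $C$, their entries lie in the ideal of the coordinates of $T_-$, and their linear term at $p_i$ is $w(p_i)$. In the row of $L_i$, they vanish at the origin of $X$, and their linear term at $p_i$ is $w_i(p_i)$. Over $A$ the resulting $2\times2$ minor is $\eps^2\eta$ times a unit, by \eqref{wedge}, and it kills the cokernel. At the other points of $C$ or of the $L_i$ there is only one row, and it contains $\eps\eta$ or $\eps$ times a unit. This proves the claim.

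Lemma \ref{limit} now applies over the discrete valuation ring $A_{(\eta)}$. It shows that the kernel of a surjection $E\to\theta(2)$ is a flat limit of bundles of $\K_n(\oo^2)$. This kernel is stable because $E$ is, so it is a point of $\partial\bI_n$ over $\C((\eps))$. As $C$ and $\theta$ are constant, a general complex specialization gives the theorem.
\end{proof}

\section{Some consequences for the boundary}

We now pass from the sheaves of Theorem \ref{curves} to irreducible components.

\subsection*{Components attached to the Hilbert scheme}

\begin{prop}\label{hilbert}
Let $\mathfrak H$ be an irreducible component of the Hilbert scheme of smooth connected curves of degree $d$ and genus $g$ in $\p^3$, and let $h$ be the general value of $h^1N_C$ on it. If $n>d+h$ and $n\geq2g+3$, then $\partial\bI_n$ has an irreducible component of dimension $8n-4$ whose general sheaf has a general curve of $\mathfrak H$ as its singular locus.
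\end{prop}

\begin{proof}
Let $C\in\mathfrak H$ be general. It has a theta-characteristic without sections, because the theta constants of a Jacobian do not all vanish. Let $G\in\partial\bI_n$ be the sheaf given by Theorem \ref{curves}, and let $(G_s)$ be the universal family on a small analytic neighbourhood of $G$ in $\overline{\bI}_n$.

Near a point of $C$, the sheaf $G$ is the cokernel of $(z,u,0):\oo\to\oo^3$. So $G_s$ is the cokernel of a map $(z_s,u_s,\tau_s)$, and its singular set is the zero set of $\tau_s$ on the disc $z_s=u_s=0$. Since $C$ is connected, the singular set of $G_s$ is either a smooth curve close to $C$ or finite. In the second case $G_s$ is reflexive with $c_3=0$, hence locally free \cite[Proposition 2.6]{Ha}. It is then an instanton, as $H^1G(-2)=0$.

Near $G$, the boundary is therefore the zero set of one function, the value of $\tau_s$ at the centre of one disc. Its components through $G$ have dimension $8n-4$, and taking singular loci maps them rationally to $\mathfrak H$. There are finitely many components and every general $C$ occurs, so one of them dominates $\mathfrak H$.
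\end{proof}

\begin{cor}
If $n\geq10s^3$ for an integer $s\geq1$, then $\partial\bI_n$ has at least $2^{s-1}$ irreducible components.
\end{cor}

\begin{proof}
There are $2^{s-1}$ sequences of integers $n_0\geq\dots\geq n_{s-1}=s$ with $n_i-n_{i+1}\leq1$. By \cite[\S2]{GP}, each is the numerical character of a smooth connected arithmetically Cohen--Macaulay curve $C$. Such curves with a given character form an open subset of the Hilbert scheme, so different sequences give different components.

We have $d=\sum(n_i-i)\leq s^2$. If $\Gamma$ is a plane section of $C$, then $g=\sum_{j\geq1}h^1{\mathcal I}_\Gamma(j)$, and the terms vanish for $j\geq n_0-1$. So $g\leq n_0d\leq2s^3$. Since $N_C$ is a quotient of $\oo_C(1)^4$, we get $h^1N_C\leq4g\leq8s^3$. Proposition \ref{hilbert} thus applies to all these components, and the resulting components of $\partial\bI_n$ are distinguished by their singular loci.
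\end{proof}

\subsection*{Components which are not unirational}

\begin{cor}
For $n\geq12$, the component ${\bf D}_{11,8}$ of $\partial\bI_n$ is not unirational.
\end{cor}

\begin{proof}
By Proposition \ref{explicit}, ${\bf D}_{d,g}$ dominates the moduli space of even spin curves of genus $g$. For $g=8$ this space has nonnegative Kodaira dimension \cite{F}.
\end{proof}

\begin{rem}
These results do not list all the components of $\partial\bI_n$. We have not treated sheaves whose singular locus is a singular curve or a finite set, such as the second family of \cite{P1}. We have also not made the bound on $n$ in Theorem \ref{main} explicit.
\end{rem}

\end{document}
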